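\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\newcommand\Fbar{\overline{\mathbb{F}}_p}
\newcommand\fp{\mathfrak{p}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Iterated identities of abelian-by-polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler proved that finitely generated metabelian groups have finite iterational depth. We prove the same for every finitely generated extension of an abelian group by a virtually polycyclic group. Virtually polycyclic groups cannot be replaced here by any larger quotient-closed class of finitely generated virtually solvable groups. We also treat linear groups, and we determine the products of nilpotent varieties in which all finitely generated groups have finite depth. The main step concerns a finitely generated module over a virtually polycyclic group: if all values of an element of a free group ring act locally nilpotently, then they act nilpotently.
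\end{abstract}

\maketitle

\section{Introduction}

A word $w(x_1,\dots,x_n)$ is an identity of a group if all its values in the group are trivial. Some classical conditions ask only that one reaches the trivial element after applying a word sufficiently many times. The word $x_1^p$ leads in this way to $p$-groups, and $[x_1,x_2]$ leads to Engel groups. Erschler \cite{E} proposed to study all conditions of this kind that hold in a given group.

\begin{definition}[\cite{E}]
Put $w_{\circ1}=w$ and $w_{\circ(j+1)}=w(w_{\circ j},x_2,\dots,x_n)$. The word $w$ is an (Engel type) \emph{iterated identity} of $G$ if for each $x\in G^n$ there is $j\ge1$ with $w_{\circ j}(x)=e$. The supremum over $x$ of the least such $j$ is denoted by $s(w,G)$. The \emph{iterational depth} $s(G)$ is the supremum of $s(w,G)$ over all non-trivial iterated identities. A group that has a non-trivial iterated identity is \emph{bounded} if $s(G)<\infty$, and \emph{fractal} otherwise.
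\end{definition}

Thus boundedness asks for one bound that serves all words and all tuples. Every virtually solvable group is either bounded or fractal, since it satisfies an identity.

The main theorem of \cite{E} says that finitely generated metabelian groups are bounded. Polycyclic groups are also treated there. Mikhailov \cite{M} constructed a finitely generated fractal group of derived length three. To our knowledge, the classes in between have remained open, including abelian-by-nilpotent and nilpotent-by-abelian groups.

The paper is organized as follows. Section~\ref{s:basic} collects basic facts. In Section~\ref{s:fractal} we construct the fractal groups which mark the limits of our results. One of them has a bounded subgroup of finite index.

Sections~\ref{s:spec} and~\ref{s:sections} deal with modules over polycyclic groups. In Section~\ref{s:main} we prove

\begin{maintheorem}[Theorem~\ref{t:main}]
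Every finitely generated extension of an abelian group by a virtually polycyclic group is bounded.
\end{maintheorem}

It is deduced from the following statement, in which $F_n$ is the free group of rank $n$.

\begin{maintheorem}[Theorem~\ref{t:nil}]
Let $M$ be a finitely generated module over a virtually polycyclic group $Q$. There is an integer $c$ with the following property. If $n\geq0$, $\alpha\in\Z F_n$, and $\alpha(x)$ acts locally nilpotently on $M$ for all $x\in Q^n$, then $\alpha(x)^cM=0$ for all $x\in Q^n$.
\end{maintheorem}

For abelian $Q$ this holds for each value separately, because the kernels of the powers of $\alpha(x)$ are submodules. Already for nilpotent $Q$ it fails for a single value (Remark~\ref{r:lech}), so the proof has to vary the substitution $x$.

The proof uses generic freeness and the control of invariant prime ideals, due to Hall and Roseblade \cite{H2,R1,R2}, together with the geometric method of Bieri and Strebel \cite{BS} and the trailing coefficient modules of Brookes and Groves \cite{BG}. The use of linear independence of roots of unity over finite fields follows an idea of Sinnott \cite{Si}.

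In Section~\ref{s:further} we show that finitely generated nilpotent-by-abelian groups are bounded, and we obtain three characterizations. Here $\mathfrak N_c$ is the variety of nilpotent groups of class at most $c$.

\begin{maintheorem}\label{t:C}
\begin{enumerate}
\item A finitely generated virtually solvable group $Q$ is virtually polycyclic if and only if every finitely generated extension of an abelian group by a quotient of $Q$ is bounded.
\item Let $c_1,\dots,c_t\ge1$. All finitely generated groups in $\mathfrak N_{c_1}\cdots\mathfrak N_{c_t}$ are bounded if and only if $t=1$, or $t=2$ and $\min(c_1,c_2)=1$.
\item A finitely generated linear group over a field is bounded if it is virtually solvable, and has no non-trivial iterated identity otherwise.
\end{enumerate}
\end{maintheorem}

We end with two open questions.

\section{Basic facts}\label{s:basic}

Modules are left modules, and a \emph{section} of a module is a quotient of a submodule. A tuple $x\in Q^n$ defines a homomorphism $\Z F_n\to\Z Q$, $\alpha\mapsto\alpha(x)$.

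\subsection{Verbal maps}
As in \cite{E}, write $w=\bigl(\prod_i g_ix_1^{l_i}g_i^{-1}\bigr)v$, where $g_i$ and $v$ are words in $x_2,\dots,x_n$. Put $\partial w=\sum l_ig_i\in\Z F_{n-1}$. If $M$ is an abelian normal subgroup of $G$, then
\begin{equation}\label{e:linear}
w(m,y)=\bigl(\partial w(y)\,m\bigr)\cdot w(e,y)\qquad(m\in M,\ y\in G^{n-1}).
\end{equation}

\begin{lemma}\label{l:affine}
Let $a$ be an endomorphism of an abelian group $M$, and let $f(m)=am+v$. Suppose that for each $m$ there is $j\ge1$ with $f^j(m)=0$. Then $M=M_0\oplus M_1$, where both summands are $a$-invariant, $a$ is locally nilpotent on $M_0$, the group $M_1$ is finite and $2$-generated, and $a-1$ is nilpotent on $M_1$.
\end{lemma}

\begin{proof}
The orbit $Z$ of $0$ is finite, and $a^jm=f^j(m)-f^j(0)$ lies in $Z-Z$ for large $j$. So the group $M_1$ of $a$-periodic elements is finite, and for each $m$ there is $j\geq1$ with $a^{2j}m=a^jm$. Hence $M=M_0\oplus M_1$ with $M_0=\bigcup\ker a^j$.

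On $M/M_0\cong M_1$ the map $f$ is a transitive permutation. On the $p$-primary component it therefore has $p$-power order, and so $a-1$ is nilpotent there. On $M_1/pM_1\cong\F_p^r$ the map $f$ is given by a unipotent matrix of size $r+1$ and order $p^r$. If $r\geq1$, this forces $p^{r-1}\le r$. So $r\le2$.
\end{proof}

\subsection{Polycyclic groups}
We use the following standard properties of virtually polycyclic groups \cite{H1,Se}. Their integral group rings are Noetherian. They are linear over $\Z$ and virtually nilpotent-by-abelian. Every subgroup is closed in the profinite topology and inherits its own profinite topology. We also use that a group with a finite normal series with torsion-free abelian factors has the unique product property, and that its group algebras are Ore domains.

Call a polycyclic group \emph{neat} if its derived subgroup is nilpotent and the eigenvalues of its elements on its free abelian normal sections generate a torsion-free group. In a nilpotent-by-abelian polycyclic group, these eigenvalues are the values of finitely many characters. So every virtually polycyclic group has a neat subgroup of finite index. Quotients and finite index subgroups of neat groups are neat.

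On a free abelian normal section of a neat group, each cyclic subgroup has connected Zariski closure, and hence so does the whole group. In particular, a rational subspace invariant under a positive power of $g$ is invariant under $g$.

\begin{lemma}\label{l:neat}
Let $P$ be neat, without non-trivial finite normal subgroups. Let $N$ be its Fitting subgroup and $A$ the centre of $N$.
\begin{enumerate}
\item An element acting unipotently on the upper central factors of $N$ lies in $N$. The groups $N$ and $P/N$ are torsion-free.
\item A subgroup $L\ne1$ normalized by a finite index subgroup contains a non-trivial subgroup of $A$ which is normal in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $N$ is torsion-free and contains $P'$. If $g$ acts unipotently, then $N\langle g\rangle$ is nilpotent and normal, so $g\in N$. By neatness this applies to elements of finite order modulo $N$.

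If $L\cap N=1$, then $L$ centralizes a finite index subgroup of $N$, so $L\le N$ by (1), which is absurd. Thus $L\cap N\ne1$, and therefore $L\cap A\ne1$. The subspace $(L\cap A)\otimes\Q$ is $P$-invariant, and (2) follows.
\end{proof}

Let $P$ be neat and torsion-free. Call a $\Z P$-module $M\ne0$ \emph{pure} if it is torsion-free or of prime exponent $p$, and no non-trivial normal subgroup of $P$ fixes a non-zero element. Its \emph{prime field} is $\Q$ or $\F_p$, respectively.

\begin{lemma}\label{l:pure}
Let $P$ be neat, and let $M\ne0$ be a $\Z P$-module which is torsion-free or of prime exponent. There is $K\trianglelefteq P$ with $P/K$ torsion-free such that, for all sufficiently small normal subgroups $P_2$ of finite index, the fixed points of $J_2=P_2\cap K$ form a pure $P_2/J_2$-module.
\end{lemma}

\begin{proof}
Among normal subgroups fixing a non-zero element, choose $L$ of maximal Hirsch length. Let $K/L$ be the largest finite normal subgroup of $P/L$, and take $P_2$ so small that $J_2\le L$. By Lemma~\ref{l:neat} for $P/K$, every non-trivial normal subgroup of $P_2/J_2$ contains an infinite subgroup $L_1/J_2$ with $L_1\trianglelefteq P$. By the choice of $L$, the group $L_1$ fixes only $0$.
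\end{proof}

The next lemma is the generic freeness of Hall and Roseblade, in a relative form.

\begin{lemma}\label{l:hall}
Let $A\le L_0$ be normal subgroups of a polycyclic group $L$, with $A$ abelian. Let $\fp$ be an $L$-invariant prime of $\Z A$, and let $M=\Z Lm$ be killed by $\fp$. There is $0\ne\lambda\in S=\Z A/\fp$ such that $M$ and $M/\Z L_0m$ become free after localization at any maximal ideal of $S$ that contains no conjugate of $\lambda$.
\end{lemma}

\begin{proof}
Use induction along a subnormal series with cyclic factors from $A$ through $L_0$ to $L$. For a step $H\trianglelefteq\langle H,t\rangle$ put $V=\Z Hm$, and adjoin to $V$ successively $tV,t^{-1}V,t^2V,\dots$. The factors are conjugates of the cyclic $H$-modules $V/(V\cap\sum_{i=1}^jt^{\pm i}V)$. As $V$ is Noetherian, there are only finitely many of these. The induction hypothesis applies to each of them, and we take the product of the resulting elements $\lambda$.
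\end{proof}

\begin{lemma}\label{l:lift}
Let $\Gamma_0$ be a normal subgroup of finite index in a group $\Gamma$, and let $Y$ be a simple $\Gamma_0$-section of a $\Gamma$-module $X$. Then $X$ has a non-zero $\Gamma$-section which, over $\Gamma_0$, is a finite direct sum of conjugates of $Y$.
\end{lemma}

\begin{proof}
Write $Y=X_1/X_2$, and take a $\Gamma_0$-submodule $X_3$ maximal with $X_3\cap X_1=X_2$. Then $Y$ is essential in $X/X_3$. The non-zero $\Gamma$-module $X/\bigcap gX_3$ embeds in the finite sum $\bigoplus_{g\in\Gamma/\Gamma_0}X/gX_3$. Its $\Gamma_0$-socle is the required section.
\end{proof}

\subsection{Roots of unity}
Let $\varpi>1$ be squarefree and prime to the characteristic. We write $\mu_j$ for the group of $j$-th roots of unity, and $\mu_{\varpi^\infty}=\bigcup_j\mu_{\varpi^j}$.

\begin{lemma}\label{l:indep}
Let $\K$ be a finitely generated field containing $\mu_{\varpi^2}$. Elements of $\mu_{\varpi^\infty}$ that are distinct modulo $\K^*$ are linearly independent over $\K$. Their degrees over $\K$ divide a power of $\varpi$.
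\end{lemma}

\begin{proof}
If $\zeta$ generates $\K\cap\mu_{\varpi^\infty}$, then $T^{\varpi^j}-\zeta$ is irreducible for all $j$, by Capelli's criterion.
\end{proof}

The following application of Kummer theory is of a well-known type; compare \cite{Pe}.

\begin{lemma}\label{l:cheb}
Let $S$ be a finitely generated commutative domain, $B\le S^*$ a finitely generated torsion-free group, $\ell$ a prime divisor of $\varpi$, and $\theta\colon B\to\Q_\ell/\Z_\ell$ a homomorphism. There is $j\ge2$ such that for every $0\ne s\in S$ there is a homomorphism $\xi$ from $S$ to a finite field $\F_q$ with the following properties:
\begin{enumerate}
\item $\xi(\varpi s)\ne0$ and $\F_q\cap\mu_{\varpi^\infty}=\mu_{\varpi^j}$;
\item for $b\in B$, the order of $\xi(b)$ is the order of $\theta(b)$ times a number prime to $\varpi$.
\end{enumerate}
If $S$ lies in a number field, $q$ can be taken prime.
\end{lemma}

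\begin{proof}
Regard the values of $\theta$ as roots of unity, and adjoin them and $\mu_{\varpi^2}$ to $S$. Replacing each $b$ by $b\theta(b)^{-1}$, we may assume that $\theta$ is trivial. Let $\K$ be the field of fractions and $\mu(\K)$ its group of roots of unity. The elements of $\K^*$ with a positive power in $B$ form a finitely generated group $\mu(\K)\times B_1$, and $B$ projects injectively to $B_1$. Since $\mu_{\varpi^\infty}$ is divisible, we can multiply the members of a basis of $B_1$ by elements of $\mu_{\varpi^\infty}$ to get $u_1,\dots,u_r$ such that each $b\in B$ lies in $\langle u_1,\dots,u_r\rangle$ up to a root of unity of order prime to $\varpi$.

For large $j$, the field $\K_j=\K(\mu_{\varpi^j})$ contains the $u_i$, and $\K_j\cap\mu_{\varpi^\infty}=\mu_{\varpi^j}=\langle\zeta\rangle$. Let $l$ be a prime divisor of $\varpi$. The procyclic extension $\K(\mu_{\varpi^\infty})/\K$ has just one subextension of degree $l$. By Kummer theory, an element of $\K^*$ which is an $l$-th power in $\K(\mu_{\varpi^\infty})$ therefore lies in $\mu(\K)\K^{*l}$. Hence $\zeta,u_1,\dots,u_r$ are independent modulo $l$-th powers in $\K_j$.

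Put $\K'=\K_j(u_1^{1/\varpi^j},\dots,u_r^{1/\varpi^j})$. By Kummer theory again, $\K'(\zeta^{1/\varpi})/\K'$ is cyclic of degree $\varpi$. By Chebotarev's theorem for schemes of finite type over $\Z$ \cite{Ser}, any model of $\K'$ has a dense set of closed points inert in this extension. In the number field case they can be taken of degree one. Reduce at a sufficiently general such point. Then (1) holds. The $u_i$ become $\varpi^j$-th powers, which gives (2).
\end{proof}

\section{Fractal examples among solvable groups}\label{s:fractal}

The first case in the next proof is close to Mikhailov's example \cite{M}, which also rests on quasicyclic sections.

\begin{proposition}\label{p:fractal}
Let $Q$ be finitely generated and virtually solvable, but not virtually polycyclic. Then some finitely generated extension of an abelian group by a quotient of $Q$ is fractal.
\end{proposition}

\begin{proof}
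A finitely generated solvable non-polycyclic group has a just non-polycyclic quotient, and such a quotient is virtually metabelian \cite{G,RW}. Apply this to a solvable normal subgroup of finite index in $Q$, and factor out the core of the kernel. We may thus assume that $Q$ is virtually metabelian.

Choose $m$ such that the subgroup $Q_1$ generated by all $m$-th powers is metabelian. It has finite index. The group $A=Q_1'$ is generated by the values of $u_0=[x_2^m,x_3^m]$. It is finitely generated as a $Q_1/A$-module, but not as a group. By \cite{H2}, it is an extension of a free abelian group by a torsion group involving finitely many primes. It follows that, for some $p$, either $A$ maps onto the quasicyclic $p$-group or $A/pA$ is infinite.

Suppose that $A/A_1$ is a quasicyclic $p$-group. Put $M=\F_p[Q/A_1]$, $G=M\rtimes Q$ and $w=u_0x_1u_0^{-1}x_1^{-1}$. The values of $w_{\circ2}$ lie in $M$, where $w$ acts as $u_0-1$. Each element of $A$ has orbits of $p$-power length on $Q/A_1$, so $u_0-1$ is locally nilpotent. The values of $u_0$ have unbounded orders modulo $A_1$. Hence $s(w,G)=\infty$.

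In the other case we may assume that $pA=0$. The $Q_1/A$-module $A$ has a finite series whose factors are finitely generated domains. Each of them has finitely many roots of unity. So there is $L\geq1$ such that, for all $t\in Q_1$, every element of $A$ with finite $t$-orbit is fixed by $t^L$. Put
\[
t=x_4^m,\qquad u=t^Lu_0t^{-L}u_0^{-1},\qquad w=t\,ux_1u^{-1}x_1^{-1}t^{-1}.
\]
For each substitution, either $u=e$ or the elements $t^{-j}ut^j$ are linearly independent over $\F_p$. The second possibility occurs, since otherwise $Q_1$ would act on $A$ through a finite group, and $A$ would be finite.

Choose a character $\chi\colon A\to\mu_p\subset\F_q^*$ at random with respect to Haar measure, where $q$ is a prime congruent to $1$ modulo $p$. Almost surely the following holds for all $g\in Q$ and all substitutions with $u\ne e$: the sequence $\chi(g^{-1}t^{-j}ut^jg)$, $j\ge0$, contains $1$, and it has arbitrarily long segments without $1$. On the module $M$ induced from $\chi$, the operator $t(u-1)$ sends $g\otimes1$ to $(\chi(g^{-1}ug)-1)\,tg\otimes1$. So it is always locally nilpotent, and it is not nilpotent when $u\neq e$. As before, $w$ is an iterated identity of $M\rtimes Q$ of infinite depth.
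\end{proof}

\begin{example}\label{x:22}
There is a finitely generated fractal group in $\mathfrak N_2\mathfrak N_2$ with a nilpotent-by-cyclic subgroup of finite index.
\end{example}

\begin{proof}
Let the dihedral group $D=\langle a,b\rangle$ of order $8$ act on $V=\Z^2$ in the usual way, so that $ab=-ba$. Let $Q=\langle t\rangle\times D\times D$, with $t$ of infinite order. Let $M_1$ and $M_2$ be copies of $\Z[t^{\pm1}]\otimes V$, where only the $i$-th factor $D$ acts on $M_i$. Put $Z=V\otimes V\otimes(\Z[\frac12]/\Z)$, with $t$ acting trivially. The pairing
\[
M_1\times M_2\to Z,\qquad\langle t^iv,t^jv'\rangle=2^{-|i-j|}\,v\otimes v',
\]
is equivariant, and its values generate $Z$. Let $N$ be the corresponding Heisenberg group on $M_1\times M_2\times Z$. Then $G=N\rtimes Q$ is finitely generated.

Let $\alpha=\sum_\sigma\operatorname{sgn}(\sigma)y_\sigma$ be the standard polynomial in $x_2,\dots,x_5$, where the $y_\sigma$ are the $24$ products of these letters. Put $w=\prod_\sigma y_\sigma x_1^{2\operatorname{sgn}\sigma}y_\sigma^{-1}$. Since $Q$ has class two, $w_{\circ2}$ takes values in $N$. By the Amitsur--Levitzki theorem, all values of $\alpha$ kill $M_1\oplus M_2$, so $w_{\circ3}$ takes values in $Z$. On the $2$-group $Z$ the word acts as $2\alpha$, so it is an iterated identity.

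Now substitute $(a,1),(b,1),(ab,a),(ab,b)$. These anticommute on $Z$, so $2\alpha$ is $48$ times an automorphism of $Z$. As $Z$ is divisible, $s(w,G)=\infty$.
\end{proof}

\begin{remark}\label{r:lech}
On the $\F_2(z)$-space with basis $e_j$, $j\in\Z$, put $te_j=e_{j+1}$, $ae_j=z^je_j$ and $be_j=(1+z)^je_j$. These operators generate a nilpotent group of class two. As in Lech's example for linear recurrences, $t(1+a+b)$ kills $e_j$ exactly when $j$ is a power of $2$. So on the module generated by $e_0$ it is locally nilpotent, but not nilpotent.
\end{remark}

\section{Specializations of pure modules}\label{s:spec}

In this section $P\ne1$ is neat and torsion-free, $N$ is its Fitting subgroup, $A$ is the centre of $N$, and $M$ is a pure module. We shall pass to a section of $M$ on which $A$ acts through a finite group, while controlling which other elements acquire finite order.

Choose $0\ne m\in M$ whose annihilator $\fp$ in $\Z A$ is maximal. Then $\fp$ is prime. Let $S=\Z A/\fp$, let $\bar A$ be the image of $A$ in $S^*$, and let $A^\dagger$ be the kernel of $A\to\bar A$. By purity, $A^\dagger$ contains no non-trivial normal subgroup of $P$. Let $P_\fp\ge N$ be the stabilizer of $\fp$, and let $P^*/P_\fp$ be the torsion subgroup of the abelian group $P/P_\fp$. All non-zero elements of $M_0=\Z P_\fp m$ have annihilator $\fp$ in $\Z A$. Hence
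\[
\Z Pm=\bigoplus_{g\in P/P_\fp}gM_0 .
\]

Let $A_0\le A$ consist of the elements whose image in $\bar A$ has a finite $P_\fp$-orbit. The group $A/A_0$ is torsion-free, and $A_0$ is $P^*$-invariant by neatness.

Roseblade's theorem \cite[Theorem D]{R2} says the following. Suppose that a prime ideal of the group algebra of a finitely generated free abelian group is invariant under a group of automorphisms and contains no $b-1$ with $b\ne1$ in the group. Then it is generated by elements supported on the subgroup of elements with finite orbits. Apply this to a torsion-free characteristic subgroup of finite index in $\bar A$. It shows that lifts of a basis of $A/A_0$ are algebraically independent over the image $S_0$ of $\Z A_0$. Thus
\begin{equation}\label{e:graded}
S\text{ is graded by }A/A_0,\text{ and }P_\fp\text{ acts on }S_0\text{ through a finite group.}
\end{equation}

For a homomorphism $\chi\colon H\to\mathbb R$, the subscripts $\ge t$ and $>t$ will refer to the values of $\chi$.

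\begin{lemma}\label{l:character}
Let $H$ be a finitely generated nilpotent group, $D$ a field, and $W=DHu$ a cyclic module of infinite dimension. Then $u\notin D[H_{>0}]u$ for some $\chi\ne0$.
\end{lemma}

\begin{proof}
Suppose that $W$ is generated over $DL$ by a finite set $X$, where $L\trianglelefteq H$. For $0\ne\chi\in\operatorname{Hom}(L,\mathbb R)$ put $v_\chi(z)=\sup\{t:z\in D[L_{\ge t}]X\}$. Changing $X$ changes $v_\chi$ by a bounded amount. Moreover, $v_\chi\equiv\infty$ if and only if $X\subset D[L_{>0}]X$, which is an open condition. So $\Delta_L=\{\chi\neq0:v_\chi\not\equiv\infty\}$ is an $H$-invariant cone, closed in the complement of $0$.

If $\Delta_L$ is empty, then $W$ is finitely generated over $DL'$, by the argument of \cite{BS}. Indeed, fix a Euclidean norm on $L/L'\otimes\mathbb R$. By compactness, there are $\epsilon>0$ and a finite set of elements $g$ such that, for each unit vector $\chi$, the set $X$ lies in the span of those $gX$ with $\chi(g)\ge\epsilon$. If the image of $h\in L$ is long enough, take $\chi$ opposite to it. Then $hX$ lies in the span of sets $hgX$, where the image of $hg$ is shorter. So finitely many cosets of $L'$ suffice.

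Assume that $\Delta_H$ is empty. As $\dim W=\infty$, there is a term $L\le H'$ of the derived series over which $W$ is finitely generated and for which $\Delta_L\ne\emptyset$. Each $h\in H$ acts unipotently on $\operatorname{Hom}(L,\mathbb R)$, so $h^j\chi/|h^j\chi|$ converges to a vector fixed by $h$. Going up a central series of $H$ with cyclic factors, we find $\chi\in\Delta_L$ fixed by $H$.

For this $\chi$ we have $v_\chi(hz)\ge v_\chi(z)-O(|h|)$, where $|h|$ is the word length in $H$. For $g\in L\le H'$ we have $v_\chi(g^jz)=v_\chi(z)+j\chi(g)$ and $|g^j|=o(|j|)$. Taking $z$ with $v_\chi(z)<\infty$ gives $\chi=0$, a contradiction.
\end{proof}

Let $A\le H\le N$ and $\cR=\Z H/\fp\Z H$. For a cyclic module $W=\cR u$ and $\chi\colon H/A\to\mathbb R$, the \emph{trailing coefficient module} \cite{BG} is $W^\chi=\cR_{\ge0}u/\cR_{>0}u$. It is a cyclic module over $\ker\chi$.

\begin{lemma}\label{l:groebner}
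If $W^\chi$ is flat at a maximal ideal $\fm$ of $S$, then $(W/\fm W)^\chi=W^\chi/\fm W^\chi$.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $u$. Then $W^\chi=\cR_0/I_0$, where $I_0$ consists of the degree zero parts of the elements of $I\cap\cR_{\ge0}$. Choose finitely many $\rho_i\in I\cap\cR_{\ge0}$ whose degree zero parts generate $I_0$. It suffices to show that if $\rho\in I$ has all components of negative degree in $\fm\cR$, then it is congruent modulo $\fm\cR$ to an element of $I\cap\cR_{\ge0}$.

Suppose that the lowest component of $\rho$ has negative degree $\chi(g)$. By flatness it lies in $g(I_0\cap\fm\cR_0)=g\fm I_0$. Remove it by subtracting an element of $\sum_i g\fm\cR_0\rho_i$, and repeat. Every degree that appears is a degree of the original $\rho$ plus a sum of degrees occurring in the $\rho_i$. Only finitely many such numbers are negative, so the process stops.
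\end{proof}

\begin{proposition}\label{p:spec}
There are an abelian normal subgroup $C$ of $P$ with $A\le C\le N$, an integer $d\geq1$, and $0\ne\lambda\in S$ with the following property. Let $\xi\colon S\to\Fbar$ be a ring homomorphism which vanishes on no $P_\fp$-conjugate of $\lambda$. Then there are normal subgroups $K$ and $P_2$ of $P$, a $P$-section $X$ of $M$ with $pX=0$, and a character $\eta\colon C\to\Fbar^{\,*}$ such that:
\begin{enumerate}
\item $A\le K\le P^*$, $K\cap N\le C$, and $P/K$ is torsion-free;
\item $P_2$ has finite index, and $X$ is a pure $P_2/J_2$-module, where $J_2=P_2\cap K$;
\item $\eta$ agrees with $\xi$ on $A$, its values lie in an extension of $\xi(S)$ of degree at most $d$, and $\eta|_{K\cap N}$ occurs in $X\otimes\Fbar$;
\item an element of $K$ acting unipotently on $A/A_0$ lies in $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the field of fractions of $S$. Start with $H_0=N$ and $W_0=V=\Z Nm$. As long as $D\otimes_SW_i$ has infinite dimension, Lemma~\ref{l:character} gives $\chi_i\colon H_i\to\mathbb R$. It vanishes on $A$, which acts by scalars. Put $H_{i+1}=\ker\chi_i$ and $W_{i+1}=W_i^{\chi_i}$. Then $D\otimes W_{i+1}\ne0$. The Hirsch length drops, so we end with a subgroup $H\geq A$ and a module $W$ such that $d=\dim D\otimes W$ is finite and positive.

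Let $C$ be the core of $H$ in $P$. The group $C'\cap A$ acts on $D\otimes W$ by scalars of determinant $1$. So the normal subgroup $(C'\cap A)^d$ lies in $A^\dagger$ and is trivial. By Lemma~\ref{l:neat}, $C$ is abelian.

Let $\lambda$ be the product of the elements given by Lemma~\ref{l:hall} for $M_0/V$ and for all the $W_i$. Given $\xi$, put $\fm=\ker\xi$. Then $V/\fm V$ embeds in $M_0/\fm M_0$, and $W/\fm W$ has dimension $d$ over $\xi(S)$. Let $\eta$ be an eigencharacter of $C$ on $W\otimes_\xi\Fbar$. It has the first two properties in (3).

The ideal $\fm$ has finitely many $P_\fp$-conjugates; let $\mathfrak n$ be their intersection. Then $M_1=\bigoplus_{g\in P/P_\fp}g(M_0/\mathfrak nM_0)$ is a section of $M$ killed by $p$, on which $A$ acts through a finite group. Order the free abelian group $P/P^*$, and put
\[
N_+=\bigcup_i\{g\in H_i:\chi_i(g)>0\},\qquad P_+=N_+\cup\{g\in P:gP^*>1\}.
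\]
Then $P_+$ is a semigroup and $HP_+H=P_+$. So the set
\[
\Sigma=\{\rho_0+\rho_+:\ \rho_0\in\Z C,\ \eta(\rho_0)\ne0,\ \rho_+\in\Z P_+\}
\]
is closed under multiplication.

No element of $\Sigma$ kills $M_1$. Indeed, if $\rho_0+\rho_+$ does, then its part $\rho$ supported on $N$ kills $M_0/\mathfrak nM_0$, and hence kills $V/\fm V$. So for each $h\in H$ the element $\rho h$ kills the generator of $W_0/\fm W_0$. By Lemma~\ref{l:groebner} and induction on $i$, the part of $\rho h$ supported on $H_i$ kills the generator of $W_i/\fm W_i$. Thus $\rho_0$ kills $W/\fm W$, contrary to $\eta(\rho_0)\neq0$.

The Noetherian module $M_1$ has a finite series whose factors are of the kind given by Lemma~\ref{l:pure}. One of them, say $X$, is killed by no element of $\Sigma$. Let $K$ and $P_2$ be the corresponding subgroups, so that (2) holds. Purity gives $A\le K$. If $g\in K\cap P_+$, then $1-g^j\in\Sigma$ kills $X$ for some $j\geq1$. So $K\cap P_+$ is empty, which gives $K\le P^*$ and $K\cap N\le H$. This proves (1). Also $\eta$ vanishes on the annihilator of $X$ in $\Z[K\cap N]$, which completes (3).

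Let $g$ be as in (4). Since $P/N$ is torsion-free, we may replace $g$ by a power and assume that it lies in $P_\fp$ and acts unipotently on $\bar A$. The group $K\cap N$ is abelian and contains $[K,P]$, so the action of $g$ on it commutes with that of $P$. For large $j$ the normal subgroup $(g-1)^jA$ lies in $A^\dagger$, so it is trivial. For large $j$ the operator $g-1$ is also injective on the normal subgroup $(g-1)^j(K\cap N)$. That subgroup therefore meets $A$ trivially, and so it is trivial. As $[g,N]\le K\cap N$, Lemma~\ref{l:neat} gives $g\in N$.
\end{proof}

\section{Substitutions and finite sections}\label{s:sections}

Let $Q$ be virtually polycyclic, and give $Q^n$ the profinite topology. Let $P\le Q$ have finite index, let $U\subset Q^n$ be open, and let $E\le F_n$ be a subgroup with $r(x)\in P$ for all $r\in E$ and $x\in U$. For $L\trianglelefteq P$ put
\[
E_L(U)=\{r\in E:\ r(x)\in L\text{ for all }x\in U\}.
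\]

Induce a faithful integral representation of $P/L$ to $Q$, and let $\mathbf G$ be the Zariski closure of the image. The condition $r(x)\in L$ is Zariski closed. Call $U$ \emph{irreducible for $L$} if $U=x^0Q_1^n$, where $Q_1\le P$ is normal of finite index in $Q$ and maps into $\mathbf G^\circ$. All sufficiently small cosets of this form are irreducible. Every non-empty open subset of such a set $U$ is Zariski dense in the irreducible variety $x^0(\mathbf G^\circ)^n$. Hence finitely many words distinct modulo $E_L(U)$ take values distinct modulo $L$ at some point of $U$.

\begin{proposition}\label{p:key}
Let $Q,P,U,E$ be as above, with $P$ neat. Let $J\trianglelefteq P$ with $P/J$ torsion-free, and let $M$ be a pure $P/J$-module with prime field $k$. Let $\beta\in\Z E$ have a non-zero value in $k[P/J]$ at some point of $U$. Then there are $x\in U$ and a non-zero finite section of $M$, regarded as an $E$-module through $x$, on which $\beta$ is bijective.
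\end{proposition}

\begin{proof}
We use induction on the Hirsch length of $\bar P=P/J$. If $\bar P=1$, then $\beta$ acts as an integer which is non-zero in $k$, and a suitable section of prime order will do.

Let $\bar P\ne1$, and use the notation of Section~\ref{s:spec} for $\bar P$ and $M$. Values of words from $E$ will be taken in $\bar P$ or in its profinite completion, and subgroups of $\bar P$ are identified with their preimages when convenient.

Shrink $U$ around the given point to a coset $x^0Q_1^n$ irreducible for $J$ and for $N$. Put $E_J=E_J(U)$ and $E_N=E_N(U)$. We may assume that $\beta=\sum_{r\in R}c_rr$, where $R\ne\emptyset$, the $c_r$ are non-zero in $k$, and the words of $R$ are distinct modulo $E_J$. A \emph{ratio} is a word $r_1r_2^{-1}$ with $r_1\ne r_2$ in $R$.

Let $\pi_0$ be the set of prime divisors of $|Q:Q_1|$. Choose a prime $\ell\notin\pi_0$ different from $\operatorname{char}k$, and put $\pi=\pi_0\cup\{\ell\}$. A subscript $\ell$ on an abelian group means tensoring with $\Z_\ell$.

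We first choose a profinite substitution and a specialization $\xi$. We then make the terms of $\beta$ in each coset of the resulting kernel $K$ add up to an invertible operator. The induction hypothesis deals with the different cosets.

\smallskip
\emph{Step 1. A profinite substitution.}
The completion $\widehat Q$ is an extension of a prosolvable group by a $\pi_0$-group. So it has a Hall $\pi$-subgroup $\Xi$ and a Hall $\pi_0$-subgroup $\Xi_0\le\Xi$. Both map onto $Q/Q_1$. Choose $x^1\in\Xi_0^n$ in the closure $\overline U$ of $U$. In the $\ell$-adic completion of any integral representation, the image of $\widehat Q$ is virtually pro-$\ell$. So the image of $\Xi_0$ is finite, and the image of $\Xi$ has finite index in that of $\widehat Q$.

Let $\Gamma$ be the closure of the image of $\bar P$ in $\operatorname{GL}(C_\ell)$, and let $\Phi\le\Gamma$ be the finite image of $\Xi_0\cap\widehat P$. The matrix coefficients span a finite-dimensional space of functions $\Gamma\to\Q_\ell$, which we give the supremum norm. By Zariski connectedness, a product of non-zero functions from this space is non-zero. By compactness there is $\kappa>0$ such that $\|f_1\cdots f_t\|\ge\kappa\|f_1\|\cdots\|f_t\|$ whenever $t\le|\Phi||R|^2$. The functions of norm one are equicontinuous. So there is an open normal subgroup $\Omega\le\Gamma$ such that, for any such $f_1,\dots,f_t$, some $g\in\bar P$ satisfies
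\begin{equation}\label{e:coeff}
|f_i(g\omega)|\ge\kappa\|f_i\|\qquad\text{for all }i\text{ and all }\omega\in\Omega.
\end{equation}

Choose $\hat x\in\overline U\cap\Xi^n$ so close to $x^1$ that $h(\hat x)$ acts on $C_\ell$ as an element of $\Omega\Phi$ for every $h\in E$. In the $\ell$-adic representations attached to $J$ and to $N$, every non-empty open subset of $\overline U\cap\Xi^n$ is Zariski dense in $x^0(\mathbf G^\circ)^n$. By Baire's theorem we can therefore also require that no word outside $E_J$ (respectively $E_N$) has finite order at $\hat x$ in the $\ell$-adic representation of $\bar P$ (respectively $\bar P/N$).

Let $[r]$ be the image of $r(\hat x)$ in $(\bar P/N)_\ell$. Then $[r]=0$ if and only if $r\in E_N$.

Let $R_C$ be the set of ratios $r$ with $r(\hat x)\in\widehat C$. For $r\in R_C$ the component $r_\ell\in C_\ell$ of $r(\hat x)$ is non-zero. Since $N$ acts unipotently, the $\Z_\ell\bar P$-module generated by $r_\ell$ meets $A_\ell$ in a non-zero submodule. The conjugates of the rational subspace $A^\dagger\otimes\Q$ intersect trivially. So this submodule contains an element $a_r$ whose image in $\bar A_\ell$ has infinite order. We claim the following for each $\nu\ge1$.

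\begin{itemize}
\item[(a)] Let $\eta$ be a character of $C$ of finite order such that $\eta(a_r)$ has order at least $\ell^\nu/\kappa$ for all $r\in R_C$. After replacing $\eta$ by a $\bar P$-conjugate, the order of $\eta\bigl((hrh^{-1})(\hat x)\bigr)$ is divisible by $\ell^\nu$ for all $r\in R_C$ and all $h\in E$.
\end{itemize}

Indeed, lift the $\ell$-part of $\eta$ to a linear form $\tilde\eta\colon C_\ell\to\Q_\ell$, so that $\eta(z)$ has order $\max(1,|\tilde\eta(z)|)$. For $\varphi\in\Phi$ the function $g\mapsto\tilde\eta(g\varphi r_\ell)$ has norm at least $|\tilde\eta(a_r)|$. Apply \eqref{e:coeff} to these functions.

\smallskip
\emph{Step 2. A finite field.}
Let $\varpi$ be the product of the primes in $\pi$ other than $\operatorname{char}k$. Choose $\nu$ such that $k(\mu_{\varpi^2})$ has no root of unity of order $\ell^\nu$. Call a sum $\sum_{r\in R'}c_r\zeta_r$ \emph{separated} if $\emptyset\ne R'\subset R$, $\zeta_r\in\mu_{\varpi^\infty}$, and $\zeta_r/\zeta_{r'}$ has order divisible by $\ell^\nu$ whenever $r\ne r'$. By Lemma~\ref{l:indep}, separated sums are non-zero in $\bar k$.

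Apply Lemma~\ref{l:cheb} to $S$ and a torsion-free subgroup of finite index in $\bar A$, with $\theta$ of large order on suitable multiples of the $a_r$. We get $j\geq2$ and $\xi_1\colon S\to\F_q\subset\Fbar$ such that $\F_q\cap\mu_{\varpi^\infty}=\mu_{\varpi^j}$ and each $\xi_1(a_r)$ has order at least $\ell^\nu/\kappa$.

We impose two more conditions through the choice of $s$ in that lemma. First, $\xi_1$ vanishes on no $P_\fp$-conjugate of a non-zero homogeneous component of $\lambda$. By \eqref{e:graded} there are finitely many of these up to units. Second, if $k=\Q$, then $p$ divides the norm of none of the finitely many separated sums with all $\zeta_r\in\mu_{\varpi^j}$. Then
\begin{itemize}
\item[(b)] separated sums are non-zero in $\Fbar$.
\end{itemize}
For $k=\F_p$ we know this already. For $k=\Q$, group the terms by the class of $\zeta_r$ modulo $\F_q^*$. Each group has non-zero sum by the choice of $p$, and Lemma~\ref{l:indep} applies over $\F_q$.

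Let $\varrho$ bound the number of generators of all subgroups of $\bar P$. Put $b=q^{d!}-1$ and $b_1=b^{\varrho^2}$. Let $\mathcal Y\subset(\bar P/N)_\ell$ be the finite set of sums of at most $2|R|b_1^2$ elements $[r]$, with $r$ a ratio.

\smallskip
\emph{Step 3. A twist at a second prime.}
The group $P^*$ acts on $A/A_0$ through an abelian group. Triangularize this action over a number field $\K$, with diagonal characters $\psi_1,\dots,\psi_u$. Their values generate a torsion-free group $B$ of algebraic units.

Apply Lemma~\ref{l:cheb} to $\mathcal O_\K[1/p]$, the group $B\times\langle p\rangle$, and the product of all primes in $\pi$. Take $\theta(p)=0$, and take $\theta$ non-zero on those elements $\psi_i(y)\in B_\ell$, $y\in\mathcal Y\cap(P^*/N)_\ell$, which are non-trivial. We obtain a prime $\ell'>q$ outside $\pi$ and an embedding $\K\subset\Q_{\ell'}$ such that the order of $p$ modulo $\ell'$ has no prime divisor in $\pi$.

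Let $\Theta$ be the Sylow $\ell$-subgroup of $(\F_{\ell'}^*)^u$, and let $\psi\colon(P^*/N)_\ell\to\Theta$ be induced by reducing $(\psi_1,\dots,\psi_u)$. By the choice of $\theta$,
\begin{itemize}
\item[(c)] if $y\in\mathcal Y\cap(P^*/N)_\ell$ and some $\psi_i(y)$ is non-trivial, then $\psi(y)\ne1$.
\end{itemize}

Take a $\Z_{\ell'}$-basis $e_1,\dots,e_u$ of $(A/A_0)\otimes\Z_{\ell'}$ with $ge_i\in\psi_i(g)e_i+\langle e_1,\dots,e_{i-1}\rangle$. For a large integer $t$ define a character of $A/A_0$ by
\[
\xi_2\Bigl(\sum z_ie_i\Bigr)=\sum z_i(\ell')^{-ti}\in\Q_{\ell'}/\Z_{\ell'}\subset\Fbar^{\,*}.
\]
By \eqref{e:graded}, the character $\xi=\xi_1\xi_2$ of $A$ defines a ring homomorphism $S\to\Fbar$.

For $a\ne0$, the position and the absolute value of the last non-zero coordinate of $ga$ do not depend on $g\in P^*$. So the order of $\xi_2(ga)$ tends to infinity with $t$, uniformly in $g$. Write $\lambda=\sum\lambda_a$ in homogeneous components. For large $t$, Lemma~\ref{l:indep} over $\F_q(\mu_{(\ell')^2})$ shows that
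\[
\xi(g\lambda g^{-1})=\sum_a\xi_1(g\lambda_ag^{-1})\,\xi_2(ga)\ne0\qquad\text{for all }g\in P_\fp.
\]
Fix such a $t$, and take $K,P_2,J_2,X,\eta$ from Proposition~\ref{p:spec}. Replace $\eta$ by a conjugate as in (a). Its restriction to $K\cap N$ still occurs in $X\otimes\Fbar$. We have two further properties.
\begin{itemize}
\item[(d)] The values of $\eta$ which lie in $\mu_{\varpi^\infty}$ have order dividing $b$.
\item[(e)] The stabilizer of $\eta|_A$ in $K$ lies in the kernel of $\psi$.
\end{itemize}
For (d), the degree of $\F_q\xi(S)$ over $\F_q$ has no prime divisor in $\pi$, whereas the degree of such a value divides a power of $\varpi$. So the latter degree is at most $d$. For (e), the stabilizer is that of $\xi|_A$, since $\bar P/N$ is abelian. Its elements fix the $\ell'$-part $\xi_2$ of $\xi|_A$. Evaluating on $(\ell')^{ti-1}e_i$ gives $\psi_i(g)\equiv1\pmod{\ell'}$.

\smallskip
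\emph{Step 4. Invertible coefficients.}
Let $U_2\subset U$ be a coset of $Q_2^n$ whose closure contains $\hat x$, where $Q_2\trianglelefteq Q$ has finite index, lies in $P_2$, and is so small that $U_2$ is irreducible for $K$. Put
\[
E_K=E_K(U_2),\qquad E_2=E_{P_2}(U_2),\qquad E_C=E_K\cap E_N.
\]
These subgroups are normal in $E$, the index of $E_2$ is finite, and $[E,E_K]\le E_C$. For $r\in E_K$, the image of $r(x)$ in the finite group $K/J_2$ is the same for all $x\in U_2$ and for $\hat x$. So $E_K$ acts on $X$ independently of $x$. Ratios in $E_C$ belong to $R_C$, as $K\cap N\le C$.

Let $\sigma$ be an irreducible $K$-constituent of $X\otimes\Fbar$ containing $\eta|_{K\cap N}$. By Clifford theory it is induced from the stabilizer of $\eta|_A$. By (e), $\sigma\otimes\vartheta\psi\cong\sigma$ for all characters $\vartheta$ of $\Theta$, and $\psi$ is trivial on $J_2$.

Let $\tau$ be an irreducible constituent of $\sigma|_{E_K}$ containing $\eta|_{E_C}$, and let $\tau^+$ be the sum of its distinct $E$-conjugates. On $E_C$ it is a direct sum of characters $r\mapsto\eta\bigl((hrh^{-1})(\hat x)\bigr)$ with $h\in E$. Their values lie in $\mu_{\varpi^\infty}$, because $\hat x\in\Xi^n$. So $|\tau^+(E_C)|\le b^\varrho$ by (d).

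The group $E$ acts on the $\varrho$-generated group $\tau^+(E_K)$, and acts trivially modulo $\tau^+(E_C)$. It therefore induces at most $b_1$ automorphisms. This bounds both the number of conjugates of $\tau$ and the index of the centre of $\tau^+(E_K)$. Thus $\dim\tau^+\le b_1^2$.

Write $\beta=\sum_if_ig_i$, where the $g_i\in R$ are distinct modulo $E_K$ and $f_i=\sum_{r\in R\cap E_Kg_i}c_r\,rg_i^{-1}$. In the group algebra of the torsion-free abelian group $(KN/N)_\ell$, with basis elements $T^y$, consider
\[
\delta=\prod_i\det\Bigl(\sum_{r\in R\cap E_Kg_i}c_r\,\tau^+(rg_i^{-1})\,T^{[rg_i^{-1}]}\Bigr).
\]
Order this abelian group. The leading coefficient of each matrix is a sum over words $r$ in a single coset $E_Cr_0$. Up to an invertible factor it is $\sum c_r\tau^+(rr_0^{-1})$. This is a diagonal matrix whose diagonal entries are separated sums, by (a). By (b) it is invertible. Hence $\delta\ne0$.

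Differences of exponents of $\delta$ lie in $\mathcal Y$. By Proposition~\ref{p:spec}(4), the map $(\psi_1,\dots,\psi_u)$ is injective on $KN/N$, and so on $(KN/N)_\ell$. By (c), $\psi$ is injective on the exponents of $\delta$. So $\psi(\delta)\ne0$ in $\Fbar\Theta$. As $\ell\ne p$, some character $\vartheta$ does not vanish on it.

Replace $\tau$ by $\tau\otimes\vartheta\psi$. It still occurs in $X\otimes\Fbar$. Since $\vartheta\psi$ is $E$-invariant, $\tau^+$ is twisted in the same way. Now all $\tau^+(f_i)$ are invertible.

\smallskip
\emph{Step 5. The induction.}
Let $\mathfrak a$ be the kernel of $\tau^+$ on $\F_pE_K$. It is an $E$-invariant ideal, and the $f_i$ are units of the finite ring $\Lambda=\F_pE_K/\mathfrak a$.

Let $\mathfrak r$ be the radical of the group algebra over $\F_p$ of the image of $E_K$ in $K/J_2$. Put $X_i=\{z\in X:\mathfrak r^iz=0\}$. For some $i$, the subgroup $X'$ of $X_{i+1}/X_i$ killed by $\mathfrak a$ is non-zero. It is invariant under $P_2$, and under $E$ for every $x\in U_2$. Since $P_2$ centralizes $K/J_2$, a basis of $\mathfrak r^i$ embeds the $P_2$-module $X'$ in a direct sum of copies of $X$. Hence $X'$ is a pure $P_2/J_2$-module.

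For each $x\in U_2$, the group $X'$ is a module over the crossed product
\[
\cR=\F_pE/\mathfrak a\F_pE=\Lambda*(E/E_K).
\]
The group $E/E_K$ embeds in a direct power of $\bar P/K$, so it has a finite normal series with torsion-free abelian factors. By the unique product property, right multiplication by $\beta$ is injective on $\cR$. Put $\cE=E_2/(E_2\cap E_K)$. Then $\cR$ is a free left module of finite rank over the Ore domain $\F_p\cE$, so $\cR/\cR\beta$ is a torsion module. Thus there is $\gamma\in\cR$ such that $\beta'=\gamma\beta$ is a non-zero element of $\F_p\cE$.

Let $\beta''\ne0$ be the product of the elements $g^{-1}\beta'g$ over a transversal of $E_2$ in $E$. By irreducibility it has a non-zero value in $\F_p[P_2/J_2]$ at some point of $U_2$. Since $A\le K$, the induction hypothesis applies to $P_2,J_2,U_2,E_2,X'$ and a lift of $\beta''$. It gives $x\in U_2$ and a finite $E_2$-section $Y$ of $X'$ on which $\beta''$ is bijective. We may take $Y$ simple.

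Lemma~\ref{l:lift} gives a non-zero finite $E$-section of $X'$ which is a sum of conjugates of $Y$. On it $\beta'=\gamma\beta$ is bijective, and hence so is $\beta$.
\end{proof}

\section{Abelian-by-polycyclic groups}\label{s:main}

The nilpotent elements of a Noetherian ring have bounded index. Indeed, the prime radical is nilpotent, and the quotient by it embeds in a semisimple Artinian ring. For a module $M$ over a virtually polycyclic group $Q$, let $c(M)$ be such a bound for $\Z Q/\operatorname{Ann}M$.

\begin{theorem}\label{t:nil}
Let $M$ be a finitely generated module over a virtually polycyclic group $Q$, and let $\alpha\in\Z F_n$. If $\alpha(x)$ is locally nilpotent on $M$ for all $x\in Q^n$, then $\alpha(x)^{c(M)}M=0$ for all $x\in Q^n$.
\end{theorem}

\begin{proof}
Fix $x^0\in Q^n$. After adding unused variables, we may assume that $x^0$ generates $Q$. The hypothesis passes to sections, and $M$ is Noetherian. So it suffices to find, when $M\ne0$, a non-zero submodule on which $\alpha(x^0)$ is nilpotent. We may assume that $M$ is torsion-free or of prime exponent, with prime field $k$.

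By Lemma~\ref{l:pure} there are a neat normal subgroup $P$ of finite index in $Q$ and $J\trianglelefteq P$ such that the fixed points of $J$ form a pure $P/J$-module $M_0$. Let $Q_0$ be the normalizer of $J$. A conjugate of $J$ other than $J$ is not contained in $J$, so it fixes no non-zero element of $M_0$. The product of the augmentation ideals of these conjugates therefore kills no non-zero element of $M_0$, and it kills $gM_0$ for $g\notin Q_0$. So the sum of the $gM_0$, $g\in Q/Q_0$, is direct.

The largest finite normal subgroup $T$ of $Q_0/J$ consists of the torsion elements centralizing $P/J$. Replace $M_0$ by its intersection with a homogeneous component of the $kT$-socle of $k\otimes M_0$, and replace $Q_0$ by the stabilizer of this component. This does not change $T$, and $\bigoplus_{g\in Q/Q_0}gM_0$ is still a submodule of $M$. If $\mathfrak t$ is the annihilator of $M_0$ in $\Z T$, then $\Lambda=k\otimes(\Z T/\mathfrak t)$ is now simple.

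Take a coset $U\ni x^0$ irreducible for $J$. Let $E\le F^0\le F_n$ be the preimages of $P$ and $Q_0$ under $x\in U$. They do not depend on $x$. Put $t=|Q:Q_0|$. Using a transversal of $F^0$, we get a matrix $\mathsf a\in\operatorname{M}_t(\Z F^0)$ such that, for all $x\in U$, the element $\alpha(x)$ acts on $\bigoplus gM_0\cong M_0^t$ as $\mathsf a(x)$.

Let $\cF$ be the group of maps $U\to Q_0/J$ generated by the words of $F^0$ and the constants from $T$. Let $\cE$ be the image of $E$. Then $T$ and $\cE$ are normal in $\cF$, and $\cE$ is torsion-free of finite index. Evaluation at $x^0$ maps $\cF$ onto $Q_0/J$. Its kernel consists of maps into $P/J$, so it is torsion-free. Hence $T$ is the largest finite normal subgroup of $\cF$.

Put $\cR=\Z\cF/\mathfrak t\Z\cF$. It embeds in the crossed product $k\otimes\cR=\Lambda*(\cF/T)$. A crossed product of a prime ring by a group without non-trivial finite normal subgroups is prime \cite{MP}. Moreover, $k\otimes\cR$ is free of finite rank over the $\cF$-invariant Ore domain $k\cE$. So inverting the set $\mathcal C$ of non-zero elements of the image of $\Z\cE$ embeds $\cR$ in a simple Artinian ring $\mathcal Q$.

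For each finite subset $I\subset\mathcal C$, apply Proposition~\ref{p:key} to the product of the conjugates of its elements under a transversal of $\cE$ in $\cF$, and then apply Lemma~\ref{l:lift}. We get $x_I\in U$ and a non-zero finite $\cR$-module $Y_I$, which is a section of $M_0$ for the action through $x_I$, and on which all elements of $I$ are bijective. By hypothesis, $\mathsf a$ is nilpotent on $Y_I^t$.

Take an ultrafilter containing all sets $\{I:\beta\in I\}$, $\beta\in\mathcal C$. The ultraproduct $Y$ of the $Y_I$ is a non-zero $\mathcal Q$-module. Each element of $\mathcal Q$ acts on it as an ultraproduct of endomorphisms of the groups $Y_I$.

By Fitting's lemma there is $\mathsf u\in\operatorname{M}_t(\mathcal Q)$ commuting with $\mathsf a$ such that $\mathsf e=\mathsf a\mathsf u$ is idempotent and $\mathsf a(1-\mathsf e)$ is nilpotent. On almost every $Y_I^t$, the endomorphism representing $\mathsf e$ is both idempotent and nilpotent, so it is zero. Thus $\mathsf e$ kills $Y^t$. As $\mathcal Q$ is simple, $\mathsf e=0$. So $\mathsf a$ is nilpotent over $\cR$, and $\alpha(x^0)$ is nilpotent on $\bigoplus gM_0$.
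\end{proof}

\begin{proposition}\label{p:ext}
Let $M$ be an abelian normal subgroup of a group $G$ such that $Q=G/C_G(M)$ is virtually polycyclic. Suppose that the torsion subgroup of $M$ has finite exponent $\varepsilon$, and that some finitely generated $\Z Q$-submodule of $M$ has the same annihilator as $M$. Then every iterated identity $w$ of $G$ satisfies
\[
s(w,G)\le\bigl(1+c(M)+\varepsilon^2\bigr)\,s(w,G/M).
\]
\end{proposition}

\begin{proof}
Let $s=s(w,G/M)<\infty$ and $c=c(M)$. Fix $y\in G^{n-1}$, and put $\phi(g)=w(g,y)$. In $G/M$ the point $e$ is periodic, with least period $D\le s$. For $m\in M$ we have $\phi^j(m)\in M$ if and only if $D$ divides $j$. By \eqref{e:linear}, the restriction $f$ of $\phi^D$ to $M$ has the form $f(m)=am+v$ with $a\in\Z Q$. It satisfies the hypothesis of Lemma~\ref{l:affine}. Write $M=M_0\oplus M_1$ as in that lemma. Then $|M_1|\le\varepsilon^2$.

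The element $\alpha=\partial(w_{\circ s!})$ does not depend on $y$, and $\alpha(y)$ acts as $a^{s!/D}$. So all values of $\alpha(\alpha-1)$ are locally nilpotent on $M$. By Theorem~\ref{t:nil} they are nilpotent on the given finitely generated submodule, and hence on $M$.

As $\alpha(y)-1$ is invertible on $M_0$, it follows that $a$ is nilpotent on $M_0$. So $a(a-1)$ is nilpotent on $M$, and its $c$-th power is zero. Therefore $a^cM_0=0$, and $f^c(M)$ is an $f$-invariant coset of $M_1$. Each point of this coset reaches $0$ after at most $\varepsilon^2$ applications of $f$. Thus each $g\in G$ reaches $e$ after at most $s+D(c+\varepsilon^2)$ applications of $\phi$.
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group with an abelian normal subgroup $M$ such that $G/M$ is virtually polycyclic. Then $G$ is bounded.
\end{theorem}

\begin{proof}
Since $G/M$ is finitely presented, $M$ is a finitely generated module. So $G$ has a finite normal series in which the top factor is finite, and each other factor is abelian and finitely generated as a $G/M$-module. These modules are Noetherian, so their torsion subgroups have finite exponent. The depth of a finite group is at most its order. Apply Proposition~\ref{p:ext} to each abelian factor in turn.
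\end{proof}

The same proof, applied to the lower central series of a nilpotent normal subgroup, gives the following.

\begin{corollary}
An extension of a nilpotent group by a virtually polycyclic group is bounded if it satisfies the maximal condition on normal subgroups.
\end{corollary}

By Example~\ref{x:22}, the maximal condition cannot be weakened to finite generation.

\section{Varieties and linear groups}\label{s:further}

\begin{theorem}\label{t:na}
Every finitely generated nilpotent-by-abelian group is bounded.
\end{theorem}

\begin{proof}
Let $N\trianglelefteq G$ be nilpotent, with $Q=G/N$ abelian. The finitely generated module $M=N/N'$ has a finite series with factors $S_i=\Z Q/\fp_i$, where the $\fp_i$ are prime. The lower central factors of $N$ are quotients of tensor powers of $M$. So $N$ has a finite $G$-invariant central series whose factors are quotients of modules $S_{i_1}\otimes\dots\otimes S_{i_j}$, with diagonal action. Fix this series.

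We may assume that $G$ is infinite, so it contains $\Z$. Let $w$ be an iterated identity. By Lemma~\ref{l:affine} for $\Z$, all exponent sums of $w$ are zero. So $w$ is an identity of $Q$, and the image $\alpha$ of $\partial w$ in the commutative Laurent polynomial ring satisfies $\alpha(1,\dots,1)=0$. By Lemma~\ref{l:affine} for $M$, all values of $\alpha(\alpha-1)$ on $Q^{n-1}$ vanish in each domain $S_i$.

Suppose that $S_i$ is not finitely generated as a group. Then the image of $Q$ in $S_i$ is infinite, so $\alpha(\alpha-1)$ is the zero polynomial over $S_i$. Hence so is $\alpha$. The coefficients of $\alpha$ thus kill every tensor product involving $S_i$.

Consequently each factor $N_1/N_2$ of our series is either a finitely generated group or is killed by all values of $\partial w$. In the first case Proposition~\ref{p:ext} bounds $s(w,G/N_2)/s(w,G/N_1)$ independently of $w$. In the second case the map $f$ in its proof is constant, hence zero, and this ratio is at most $2$. Since $Q$ is bounded, so is $G$.
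\end{proof}

In particular, the fractal group of Example~\ref{x:22} has a bounded subgroup of finite index.

\begin{proof}[Proof of Theorem~\ref{t:C}]
Part (1) follows from Theorem~\ref{t:main} and Proposition~\ref{p:fractal}.

In part (2), the positive cases follow from Theorems~\ref{t:main} and~\ref{t:na}. Every other product contains $\mathfrak N_2\mathfrak N_2$ or $\mathfrak N_1\mathfrak N_1\mathfrak N_1$. So it contains the group of Example~\ref{x:22} or Mikhailov's group \cite{M}.

For part (3), a finitely generated linear group which is not virtually solvable contains a non-abelian free group \cite{T}. It then has no non-trivial iterated identity \cite[Section 2]{E}.

Let $G\le\operatorname{GL}(V)$ be finitely generated and virtually solvable, over an algebraically closed field. Take a composition series of $V$, and let $G_i$, $i\ge1$, consist of those $g\in G$ for which $g-1$ lowers this series by $i$ steps. Irreducible virtually solvable groups are virtually abelian, by Mal'cev's theorem. So $G/G_1$ is finitely generated and virtually abelian, and hence bounded.

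Each $G_i/G_{i+1}$ embeds equivariantly in a finite-dimensional vector space on which $G/G_1$ acts linearly. So it is torsion-free or of prime exponent. A finitely generated submodule with the same linear span has the same annihilator. Thus Proposition~\ref{p:ext} applies to each factor, and $G$ is bounded.
\end{proof}

\subsection{Open questions}

\begin{question}
Is every finitely presented solvable group bounded?
\end{question}

\begin{question}
Theorem~\ref{t:C} covers products of the varieties $\mathfrak N_c$. In which other varieties of solvable groups are all finitely generated groups bounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{BG} C. J. B. Brookes and J. R. J. Groves, \emph{Modules over crossed products of a division ring by a free abelian group I}, J. Algebra 229 (2000), 25--54.

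\bibitem{E} A. Erschler, \emph{Iterated identities and iterational depth of groups}, J. Mod. Dyn. 9 (2015), 257--284; arXiv:1409.5953.

\bibitem{G} J. R. J. Groves, \emph{Soluble groups with every proper quotient polycyclic}, Illinois J. Math. 22 (1978), 90--95.

\bibitem{H1} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{H2} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{M} R. Mikhailov, \emph{An example of a fractal finitely generated solvable group}, arXiv:1808.00678.

\bibitem{MP} S. Montgomery and D. S. Passman, \emph{Crossed products over prime rings}, Israel J. Math. 31 (1978), 224--256.

\bibitem{Pe} A. Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori}, J. Number Theory 129 (2009), 469--476.

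\bibitem{RW} D. J. S. Robinson and J. S. Wilson, \emph{Soluble groups with many polycyclic quotients}, Proc. London Math. Soc. (3) 48 (1984), 193--229.

\bibitem{R1} J. E. Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra 3 (1973), 307--328.

\bibitem{R2} J. E. Roseblade, \emph{Prime ideals in group rings of polycyclic groups}, Proc. London Math. Soc. (3) 36 (1978), 385--447.

\bibitem{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Ser} J.-P. Serre, \emph{Zeta and $L$ functions}, in: Arithmetical algebraic geometry, Harper and Row, 1965, 82--92.

\bibitem{Si} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987), 209--224.

\bibitem{T} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
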